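\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Om}{\Omega}

\begin{document}
\title{Associators with poles and the KLT bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The KLT bootstrap asks for all local deformations of the bi-adjoint scalar
amplitudes which preserve their rank. We solve it, for any number of points and to
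all orders, by studying solutions to the pentagon equation with poles. Every such
deformation satisfies the monodromy relations of string theory, and is a product of
two deformations which satisfy the BCJ relations. This proves conjectures of Chen,
Elvang and Herderschee. The deformations which satisfy the BCJ relations are in
bijection with Drinfeld associators.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The KLT bootstrap}
Let $k$ be a field of characteristic zero and $S$ a set of $n\geq 3$ letters. Take
variables $s_{ij}=s_{ji}$ for $i\neq j$ in $S$, and write
$$s_I=\sum_{\{i,j\}\subset I}s_{ij}\ ,\qquad s(I,J)=\sum_{i\in I,\,j\in J}s_{ij}\ .$$
The \emph{kinematic space} is defined by the equations $s(i,S\backslash i)=0$. No
other relation is imposed, so the dimension of space-time is arbitrary. For a linear
form $\ell$ we put $\Res_\ell f=(\ell f)|_{\ell=0}$.

\begin{defn}
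A \emph{theory} assigns to every pair of cyclic orderings $\alpha,\beta$ of every
such $S$, compatibly with relabelling, a formal sum
$m(\alpha|\beta)=\sum_{w\geq0}m_w(\alpha|\beta)$. The part $m_w$ of \emph{weight} $w$
is a rational function on the kinematic space, homogeneous of degree $w+3-n$. We
require that $m(123|123)=-m(123|132)=1$, and that the only poles be simple poles along
$s_I=0$, where $I$ is an interval of both orderings and $2\leq|I|\leq n-2$, with
$$\Res_{s_I}\,m(\alpha|\beta)=m(\alpha/I\,|\,\beta/I)\;m(\alpha/I^c\,|\,\beta/I^c)\ .$$
Here $\alpha/I$ is obtained by contracting $I$ to a letter $\bullet$, and
$s_{\bullet j}=s(I,j)$.
\end{defn}

These are the properties of the tree amplitudes of the cubic bi-adjoint scalar field
with arbitrary local single-trace corrections. The uncorrected part $m_0$ is the same
for all theories, since it is determined by its residues. It is a symmetric matrix of
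size $(n-1)!$ and rank $(n-3)!$. A theory has \emph{minimal rank} if the matrix $m$
also has rank $(n-3)!$ for every $n$. The KLT bootstrap of Chi, Elvang, Herderschee,
Jones and Paranjape \cite{CEHJP} is the problem of finding all such theories. Their
inverses are the candidates for generalising the kernel with which Kawai, Lewellen and
Tye \cite{KLT} expressed gravity as a square of gauge theory.

\subsection{Monodromy and associators}
Let $\lambda=\mu^2\in k$. A theory satisfies the \emph{monodromy relations} with
parameter $\lambda$ in its first ordering if
\begin{equation}\label{mono}
\sum_{\alpha=\alpha'\alpha''}\varphi\big(s(e,\alpha')\big)\,
m(\alpha'e\,\alpha''\infty\,|\,\beta)=0
\quad\hbox{ for }\ \varphi(x)=\cosh\mu x\ \hbox{ and }\ {\sinh \mu x\over\mu}\ ,
\end{equation}
for all letters $e\neq \infty$ and all linear orderings $\alpha$ of the other letters.
For $\lambda=-\pi^2$ these are the relations obtained by deforming contours in open
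string integrals \cite{Pl,BDV,St}. The definition of a theory involves no integral.
Nonetheless, we show:

\begin{thm}\label{thmmono}
A theory of minimal rank satisfies the monodromy relations in its first ordering for a
unique $\lambda\in k$, and in its second for a unique $\lambda'\in k$.
\end{thm}

A theory is called \emph{hybrid} if it satisfies the relations with $\lambda'=0$ in
its second ordering. These amount to the Kleiss--Kuijf and BCJ relations \cite{BCJ},
and they imply minimal rank (lemmas \ref{lemZ} and \ref{lembasis}).

Let $\ft_H$ be the Lie algebra of infinitesimal braids on a set $H$. It has generators
$t_{ab}=t_{ba}$ and relations $[t_{ab},t_{cd}]=[t_{ab},t_{ac}+t_{bc}]=0$ for distinct
indices. By an \emph{associator} we mean a group-like series
$\Phi\in k\langle\langle x,y\rangle\rangle$ without linear terms which satisfies the
pentagon equation
\begin{equation}\label{pent}
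\Phi^{1,2,34}\,\Phi^{12,3,4}=\Phi^{2,3,4}\,\Phi^{1,23,4}\,\Phi^{1,2,3}\ ,
\end{equation}
where $\Phi^{1,2,3}=\Phi(t_{12},t_{23})$, $\Phi^{12,3,4}=\Phi(t_{13}+t_{23},t_{34})$,
and so on. The coefficient of $xy$ is allowed to vanish.

\begin{thm}\label{thmassoc}
There is an explicit bijection between hybrid theories and associators. The parameter
$\lambda$ is six times the coefficient of $xy$ in $\Phi$.
\end{thm}

The matrix $m_0$ defines a bilinear form $\langle\,,\,\rangle$ on the span of its
rows, the field theory KLT pairing (\S\ref{sectdec}). For hybrid theories $A,A'$ with
rows $A(\alpha),A'(\beta)$, put
$(A\otimes A')(\alpha|\beta)=\langle A(\alpha),A'(\beta)\rangle$.

\begin{thm}\label{thmdec}
For every $\lambda'\in k$ there is a hybrid theory $A'$ whose first parameter is
$\lambda'$. For any such $A'$, the map $A\mapsto A\otimes A'$ is a bijection from
hybrid theories to the theories of minimal rank whose second parameter is $\lambda'$.
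\end{thm}

\begin{cor}\label{corfour}
Let $E_\lambda(x)=\mu x/\sinh\mu x$ and $(s,t,u)=(s_{12},s_{13},s_{14})$. For every
theory of minimal rank there are constants $c_j\in k$ such that
$$m(1234|1243)=-{1\over s}\left({E_\lambda(s)E_\lambda(u)\over E_\lambda(t)}\,
{E_{\lambda'}(s)E_{\lambda'}(t)\over E_{\lambda'}(u)}\right)^{1/2}
\exp\sum_{j=3,5,\ldots}c_j\,(s^j+t^j+u^j)\ .$$
\end{cor}

Associators with a given coefficient of $xy$ form a torsor under the
Grothendieck--Teichm\"uller group $GRT_1(k)$ \cite{Dr,Fu}. Its Lie algebra is free on
generators $\sigma_3,\sigma_5,\ldots$ by \cite{BrMTZ} and the recent proof of the
Deligne--Drinfeld conjecture \cite{OA,Wi}. So the bootstrap has two free parameters
in weight two, and one more for each element of a basis of this free Lie algebra.
Freeness is not used in our proofs.

\subsection{Polar solutions}
Our method resembles that of Brown's \emph{Anatomy of an associator} \cite{Br}, which has
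a precursor in the work of Ecalle \cite{Ec}. Brown solves the double shuffle equations
in rational functions, where explicit solutions exist. He then seeks the polynomial
solutions as the kernel of a residue map, by subtracting polar counterterms and using
the fact that the shape of the residues is stable under brackets.

We work with the pentagon equation. A hybrid theory provides two families of
vectors $C_L,C_R$ with rational coefficients, one for each bracketing of three letters.
An operator taking one to the other satisfies the pentagon for formal reasons, but
might have poles. We single out a residue structure which is stable under composition.
By subtracting counterterms, we prove that every family with this structure comes from
a unique element of $U\ft_H$ (theorem \ref{thmcancel}). Theorems \ref{thmmono} and
\ref{thmassoc} both rest on this statement.

\subsection{Earlier work}
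Theorem \ref{thmmono}, the existence of the decomposition in theorem \ref{thmdec}, and
corollary \ref{corfour} were proposed by Chen, Elvang and Herderschee
\cite{CEH1,CEH2}. The last two are equations (22) and (23)--(24) of \cite{CEH2}. For
hybrid theories they verified monodromy by computer up to degrees $18$, $6$ and $4$ at
four, five and six points. For general theories of minimal rank they reached degree $5$
at four points. Four-point monodromy was recently derived to all orders in a different
problem, with maximal supersymmetry \cite{HWWZ,Sh}. All these works use constraints at
up to six points. We use the constraints for all $n$, and do not claim that $n\leq6$
suffices.

The algebra in part I is essentially that of Schechtman and Varchenko \cite{SV}. Its
relevance to the BCJ relations is explained in \cite{FW,FMM}. Open string integrals
can be computed from the KZ associator \cite{Te,BSST}, and their motivic structure is
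described in \cite{SS}. Our formula \eqref{lift} is a recursion of this kind for an
arbitrary associator. Alm \cite{Al} gave a related description of the
Grothendieck--Teichm\"uller Lie algebra using dihedral moduli spaces.

\bigskip
\begin{center}\bf I. Preliminaries\end{center}

\section{Lie polynomial representations}

\subsection{Words}
Choose $\infty\in S$ and let $P=S\backslash\infty$. The kinematic space is the
hyperplane $s_P=0$ in the variables indexed by $P$. A \emph{word} is a linear ordering
of $P$. Let $\Ass(P)$ be the span of the words and $\Lie(P)$ the subspace of Lie
polynomials. Coefficients are rational functions, or formal sums of homogeneous ones
with degrees bounded below. A theory defines elements
$m(\alpha)=\sum_\beta m(\alpha\infty|\beta\infty)\,\beta$ of $\Ass(P)$. They satisfy
$m(12)=[1,2]$, and their only poles are given by
\begin{equation}\label{fact}
\Res_{s_I}\,m(\alpha)=m(\alpha/I)\circ m(\alpha_I)
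\end{equation}
for proper intervals $I$ of $\alpha$ with $|I|\geq2$. Here $\alpha_I$ is the subword
on $I$, and $\circ$ is substitution for $\bullet$. The theory is hybrid if and only if
every $m(\alpha)$ is killed by all the operators
$$\varepsilon_i(\beta'i\beta'')=\beta'\beta''\ ,\qquad
\partial_i(\beta'i\beta'')=s(i,\beta')\,\beta'\beta''\ .$$

\subsection{The cobracket}
For multilinear Lie polynomials $x,y$, the symbols $s_x$ and $s(x,y)$ refer to their
sets of letters. Write $x\wedge y=x\otimes y-y\otimes x$ and define
\begin{equation}\label{delta}
\delta(i)=0\ ,\qquad \delta[x,y]=x\cdot\delta y-y\cdot\delta x+s(x,y)\,x\wedge y\ ,
\end{equation}
where $\cdot$ is the adjoint action. This is the standard cobracket on the Borel
subalgebra of a Kac--Moody algebra without Serre relations, modulo its Cartan
subalgebra \cite{SV}. In particular it is well defined and satisfies the co-Jacobi
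identity. By induction from \eqref{delta},
\begin{equation}\label{brdelta}
[\ ,\ ]\circ\delta\,(x)=2s_x\,x\ .
\end{equation}
The component of $\delta x$ with second factor the letter $i$ is
$\partial_ix\otimes i$. Indeed, both expressions obey the recursion
$\partial_i[i,y]=-s(i,y)y$ and $\partial_i[x,y]=[\partial_ix,y]$, for $x\neq i$
containing $i$.

Let $Z(P)$ be the kernel of $\delta$ in $\Lie(P)$, over the hyperplane $s_P=0$.

\begin{lem}\label{lemZ}
If $|P|\geq2$, then $Z(P)$ is the common kernel of the $\varepsilon_i$ and
$\partial_i$ in $\Ass(P)$.
\end{lem}
\begin{proof}
One inclusion is clear. Let $y\in\Lie(I)$, with $I\subset P$, be killed by all
$\partial_i$. If $\delta y\neq0$, choose a non-zero component in
$\Lie(I\backslash J)\otimes\Lie(J)$ with $|J|$ minimal. Then $|J|\geq2$. By co-Jacobi
and minimality it is killed by $1\otimes\delta$, and hence by $s_J\neq0$, which is
absurd. So $\delta y=0$. By \eqref{brdelta}, $y=0$ if $2\leq|I|<|P|$.

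Now let $x$ lie in the common kernel. By Poincar\'e--Birkhoff--Witt, the equations
$\varepsilon_ix=0$ say that $x$ is a polynomial in Lie elements of length $\geq2$. On
such polynomials $\partial_i$ is a derivation. Suppose that the leading term of $x$
lies in $\Sym^r\Lie$ with $r\geq2$. Among the partitions of $P$ occurring in it, choose
one with a block $I$ of least size. For $i\in I$, no other partition contributes to the
term of $\partial_ix$ in which $I$ is replaced by $I\backslash i$. The factor in
$\Lie(I)$ is therefore killed by all $\partial_i$, and vanishes. Hence $x$ is a Lie
polynomial, and $\delta x=0$.
\end{proof}

We write $A_0(\alpha)$ for $m_0(\alpha)$. It is given by the recursion \cite{Ma}
$$A_0(\alpha)=\sum_{\alpha=\alpha'\alpha''}[B(\alpha'),B(\alpha'')]\ ,\qquad
B(i)=i\ ,\quad B(\alpha)=A_0(\alpha)/s_\alpha\ ,$$
where $\alpha',\alpha''$ are non-empty. By induction, \eqref{delta} gives
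$\delta A_0(\alpha)=\sum(s_{\alpha'}+s_{\alpha''}+s(\alpha',\alpha''))
B(\alpha')\wedge B(\alpha'')$, that is,
\begin{equation}\label{deltaB}
\delta B(\alpha)=\sum_{\alpha=\alpha'\alpha''}B(\alpha')\wedge B(\alpha'')\ .
\end{equation}
So $A_0(\alpha)\in Z(P)$. Being symmetric, $m_0$ satisfies \eqref{mono} with
parameter $0$ in both orderings.

\section{Singular vectors}

\subsection{Marked letters}
In this section no relation between the $s_{ij}$ is assumed unless stated. Let
$H\subset P$ be a non-empty set of \emph{marked} letters, and call the others
\emph{free}. Put
$$M_H(P)=\bigoplus\ \bigotimes_{a\in H}\Lie(P_a)\ ,$$
summed over the partitions $P=\bigsqcup P_a$ with $a\in P_a$. A Lie polynomial $n$ in
new free letters acts on each factor by $\mathrm{ad}\,n$. The sum of these actions is
the \emph{total action}. For $x\in\Lie(P_a)$ write $\delta x=\sum x'\wedge n$, where
$x'$ contains $a$, and let $\gamma_ax=\sum x'\otimes n$. A vector is \emph{singular} if
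it is killed by $\gamma=\sum_a\gamma_a$. We use four operations.

\emph{Marking a letter.} For a free letter $z$ and $p\in H$, let
$[\ ]_p:M_{H\cup z}(P)\to M_H(P)$ replace $x_p\otimes x_z$ by $[x_p,x_z]$. By Lazard
elimination, every $v\in M_H(P)$ is uniquely of the form $\sum_p[v_p]_p$. In
particular $\Lie(P)\cong M_{\{a,b\}}(P)$.

\emph{Braid operators.} On the factors $x,y$ indexed by $a,b$, define
\begin{equation}\label{Omega}
\Om_{ab}(x\otimes y)=s(x,y)\,x\otimes y+\sum[n,x]\otimes y'+\sum x'\otimes[n,y]\ ,
\end{equation}
using $\gamma_by$ in the first sum and $\gamma_ax$ in the second. By \eqref{delta},
this is the component of $\delta[x,y]$ with $a$ in the first factor and $b$ in the
second. It is invertible over rational functions, since $\Om_{ab}-s_{ab}$ does not
involve $s_{ab}$. The same holds for $\Om_{Gz}=\sum_{p\in G}\Om_{pz}$.

\emph{Substitution.} Let $y\in M_G(J)$ be singular, and let $v$ have a marked letter
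$\bullet$. To form $v\circ y$, set $s_{\bullet j}=s(J,j)$ and replace the factor
$[n_1,[\ldots[n_r,\bullet]\ldots]]$ of $v$ by the total action $n_1\cdots n_r\,y$. If
$\bullet$ is free and $y\in Z(J)$, then $v\circ y$ is ordinary substitution.

\emph{Forgetting.} The map $\sigma_a$ kills the tensors whose $a$-th factor has more
than one letter, deletes this factor from the others, and sets all $s_{aj}$ to zero.

Recall that the kernel of $\ft_{H\cup z}\to\ft_H$ is free on the $t_{pz}$. So the kernel
of $U\ft_{H\cup z}\to U\ft_H$ is a free right $U\ft_{H\cup z}$-module on the $t_{pz}$.

\begin{lem}\label{lemsing}
\begin{enumerate}
\item The $\Om_{ab}$ commute with $\gamma$ and with the total action, and define a
representation of $\ft_H$.
\item On singular vectors, $\sum_{\{a,b\}\subset H}\Om_{ab}=s_P$. If $|H|=1$ and
$s_P\neq0$, there are no non-zero singular vectors.
\item The vector $\sum[v_p]_p$ is singular if and only if all $v_p$ are singular and
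$\sum\Om_{pz}v_p=0$. If $u\in U\ft_H$ and $u\,t_{pz}=\sum_qt_{qz}u_{qp}$, then
$u[v]_p=\sum_q[u_{qp}v]_q$.
\item Substitution commutes with $\gamma$ and with the $\Om_{ab}$, where
$\Om_{\bullet b}$ corresponds to $\sum_{g\in G}\Om_{gb}$. For $u\in U\ft_G$ we have
$u(v\circ y)=v\circ uy$.
\item The map $\sigma_a$ commutes with $\gamma$, with substitution, and with $\Om_{bc}$
for $b,c\neq a$. Also $\sigma_a\Om_{ab}=0$.
\item A singular vector in $M_{\{a,b\}}(P)$ is determined by its component in
$\Lie(P\backslash b)\otimes b$. This remains true over $s_P=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1). Commutation with $\gamma_a+\gamma_b$ is the co-Jacobi identity for $[x,y]$.
Commutation with the action is \eqref{delta} for $[n,[x,y]]$. The operator
$\Om_{ac}+\Om_{bc}$ sees the factors $a,b$ only through their total action, their total
coaction and their set of letters, so it commutes with $\Om_{ab}$.

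(2). Applying $\gamma_a$ and then acting on the $a$-th factor $x$ is multiplication by
$-s_x$, by \eqref{brdelta}. On a singular vector, $\gamma$ followed by the total action
is zero. The two sums in \eqref{Omega} therefore add up, over all pairs, to
$\sum_as_{P_a}$. The first terms supply the rest of $s_P$.

(3). The part of $\gamma[v]_p$ with $z$ in the first factor is $[\gamma v]_p$, and the
part with $z$ in the second is $\Om_{pz}v$. It suffices to check the last claim for
$u=t_{bc}$. It is clear if $p\neq b,c$. Otherwise, \eqref{Omega} gives
$$\Om_{bc}[v]_b=[(\Om_{bc}+\Om_{cz})v]_b-[\Om_{bz}v]_c\ ,$$
which matches $t_{bc}t_{bz}=t_{bz}(t_{bc}+t_{cz})-t_{cz}t_{bz}$.

(4). Equation \eqref{delta} expresses $\gamma(n\,v)$ through $\gamma v$, $\delta n$,
$s(n,v)$ and the total action, by a formula which is independent of the number of
factors. Since $\bullet$ and $y$ are both singular, induction shows that substitution
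commutes with $\gamma$. If $\bullet$ is free, it commutes with $\delta$ for the same
reason. The rest follows from \eqref{Omega} and (1).

(5). The component of $\gamma_ax$ with first factor $a$ is $-a\otimes\partial_ax$,
which is linear in the $s_{aj}$. So $\sigma_a\gamma_a=0$, and the claims follow.

(6). Let $v_J$ be a non-zero component of a singular vector whose $b$-th factor has the
fewest letters $J$. Then $\gamma_bv_J=0$, so $s_Jv_J=0$ and $J=\{b\}$.
\end{proof}

\subsection{A basis}
\begin{lem}\label{lembasis}
For any two letters $1,2\in P$, the $(|P|-2)!$ elements $A_0(1\alpha2)$ form a basis of
$Z(P)$. The coordinates of $y\in Z(P)$ in this basis are linear combinations of the
coefficients of $y$, with polynomial coefficients.
\end{lem}
\begin{proof}
By lemma \ref{lemsing}(6), $Z(P)$ embeds in $\Lie(P\backslash2)$, which has dimension
$(|P|-2)!$. The image of $A_0(1\alpha2)$ is $B(1\alpha)$. By \eqref{deltaB},
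$\partial_{i_1}\cdots\partial_{i_r}B(1\alpha)$ is the letter $1$ if
$\alpha=i_1\ldots i_r$, and zero for the other orderings.
\end{proof}

\bigskip
\begin{center}\bf II. The pentagon equation with poles\end{center}

\section{Polar families}

\subsection{Definitions}
For use in \S\ref{sectmono}, we allow a word to carry one \emph{floating} letter $e$,
which belongs to $P$ but has no position. We then write $(\alpha;e)$. An interval of
such a word is a non-empty interval $I$ of positioned letters, with or without $e$
adjoined. The floating letter passes to $\alpha_I$ if $e\in I$, and to $\alpha/I$
otherwise.

\begin{defn}
A \emph{system} assigns an element $A(\alpha)\in Z(P)$ to every word with $|P|\geq2$,
compatibly with relabelling. We require that $A(12)=[1,2]$, that $A(1;e)=0$, and that
the poles be simple and given by \eqref{fact}.
\end{defn}

A hybrid theory defines a system which vanishes on words with a floating letter.

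\begin{defn}
Let $A$ be a system and $H$ an ordered set of at least two marked letters. A
\emph{polar family} $X$ assigns a singular vector $X(\alpha)\in M_H(P)$ to every word
containing $H$ in the given order, compatibly with relabelling of free letters. No
relation is imposed on the $s_{ij}$. The only poles are the following simple ones,
indexed by intervals $I$ of $\alpha$:
\begin{align}
\Res_{s_I}\,X(\alpha)&=X(\alpha/I)\circ A(\alpha_I)
&&\hbox{if }\ |I|\geq2,\ |I\cap H|\leq1\ ,\tag{P1}\\
\Res_{s_I-s_P}\,X(\alpha)&=A(\alpha/I)\circ X(\alpha_I)
&&\hbox{if }\ H\subset I\neq P\ .\tag{P2}
\end{align}
In (P1), $\bullet$ replaces the marked letter of $I$ if there is one. When $A=A_0$ we
allow one marked letter to be floating. There is then no pole (P1) for intervals
containing it.
\end{defn}

The part of $X(\alpha)$ of degree $d-|P\backslash H|$ has \emph{weight} $d$. Let
$\Po_d(H)$ be the space of polar families of weight $d$ for the system $A_0$, on words
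whose free letters are positioned. Such a family is polynomial on the shortest words
where it does not vanish, since its residues involve shorter words. Hence
$\Po_d(H)=0$ for $d<0$, and an element of $\Po_0(H)$ is determined by its constant
value on the word without free letters.

\begin{example}
Let $H=\{1,2\}$. View $A(\alpha)$ in $M_H(P)\cong\Lie(P)$ and replace $s_{12}$ by
$s_{12}-s_P$. The result $C(\alpha)$ does not involve $s_{12}$. By \eqref{fact}, $C$ is
a polar family.
\end{example}

\subsection{Composition}
Let $X,Y$ be polar families on $H,G$, and let $a\in H$ be positioned. Replace $a$ by
$G$, and define
\begin{equation}\label{comp}
(X\circ_aY)(\alpha)=\sum_JX(\alpha/J)\circ Y(\alpha_J)\ ,
\end{equation}
where $J$ runs over the intervals containing $G$ and no other marked letter.

\begin{prop}\label{propcomp}
The family $X\circ_aY$ is polar, and the compositions are associative. The algebra
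$U\ft_H$ acts on polar families, and $(uX)\circ_a(u'Y)=u^{a\to G}u'\,(X\circ_aY)$,
where $u^{a\to G}$ is obtained by $t_{ab}\mapsto\sum_{g\in G}t_{gb}$.
\end{prop}

By composing copies of $C$, every planar binary tree $T$ with leaves $H$ defines a
polar family $C_T$. For $A=A_0$ they have weight zero, and hence all equal one family
$C_H$. If a marked letter $e$ is floating, define $C_H$ by summing over all positions
of $e$ to the right of the other marked letters. The poles (P1) with $e\in I$ cancel by
\eqref{mono} for $A_0$, so $C_H\in\Po_0(H)$.

\subsection{Cancellation of poles}
The following is our main technical result.

\begin{thm}\label{thmcancel}
The map $u\mapsto u\,C_H$ is an isomorphism from the degree $d$ part of $U\ft_H$ to
$\Po_d(H)$.
\end{thm}

The part of lowest weight of a polar family for a hybrid theory is a polar family for
$A_0$. Induction on the weight therefore gives:

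\begin{cor}\label{corcancel}
For a hybrid theory and any tree $T$, every polar family with weights bounded below is
$u\,C_T$ for a unique $u$ in the completion $\widehat U\ft_H$.
\end{cor}

We also need a uniqueness statement.

\begin{prop}\label{propfour}
Fix a non-empty set $N$ of free letters. For each word with marked letters $1,2$ and
free letters $N$, let $D(\alpha)$ be a singular vector whose coefficients are
polynomials not involving $s_{12}$. Extend $D$ by zero to shorter words. Suppose that
\begin{equation}\label{four}
D\circ_1C+C\circ_1D=D\circ_2C+C\circ_2D
\end{equation}
on the words with three marked letters and free letters $N$. Then $D=0$, unless $N$
consists of a floating letter $e$. In that case $D$ is a constant multiple of
$$\nu=s_{2e}\,[[1,e],2]-s_{1e}\,[1,[2,e]]\ .$$
\end{prop}

The proofs of the theorem and the two propositions are given in part III.

\section{The monodromy relations}\label{sectmono}

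\begin{lem}\label{lemK}
Consider a system which equals $A_0$ on ordinary words, and $K$ on words with a
floating letter. Suppose that $K$ is homogeneous, with $\deg K+|P|$ constant. If
$K\neq0$, then $K(12;e)$ is a non-zero constant multiple of $\nu$.
\end{lem}
\begin{proof}
For this system, let $X=C\circ_1C-C\circ_2C$. It is a polar family on $\{1,2,3\}$ which
vanishes on ordinary words. On words with a floating free letter $e$, it therefore has
no poles (P1) with $e\in I$, and no poles (P2) with $e\notin I$. Mark $e$ and write
$X=\sum[X_p]_p$. The remaining residues say that each $X_p$ is a polar family for $A_0$
on $H=\{1,2,3,e\}$. By theorem \ref{thmcancel}, $X_p=u_pC_H$. By lemma \ref{lemsing}(3)
and the same theorem, $\sum t_{pe}u_p=0$. So all $u_p$ vanish, and $X=0$.

On the shortest words where $K\neq0$, it is polynomial, and $X=0$ is equation
\eqref{four}. Apply proposition \ref{propfour}.
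\end{proof}

\begin{proof}[Proof of theorem \ref{thmmono}]
By symmetry we treat only the first ordering. Put
$$R_\varphi(\alpha;e)=\sum_{\alpha=\alpha'\alpha''}\varphi(s(e,\alpha'))\,
m(\alpha'e\,\alpha'')\ .$$
It vanishes if $\alpha$ is one letter. By \eqref{fact} its residue along $s_I$ is
$$R_\varphi(\alpha/I)\circ m(\alpha_I)\ \hbox{ if }e\notin I\ ,\qquad
m(\alpha/I)\circ R_{\varphi(\tau+\,\cdot\,)}(\alpha_I)\ \hbox{ if }e\in I\ ,$$
where $\tau$ is the sum of the $s_{ej}$ for $j$ to the left of $I$.

Let $R,R'$ correspond to $\cosh\mu x$ and $\mu^{-1}\sinh\mu x$. Say that their parts of
degree $w+3-n$ and $w+4-n$ respectively have weight $w$. Both vanish in weight $0$.
Suppose that both vanish in weights $<w$ on all words, and let $K,K'$ be their parts of
weight $w$.

Choose $(n-3)!$ rows of $m$ with independent leading terms. By minimal rank they span
all rows. So the leading term of any combination of rows lies in the span of the
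$A_0(\alpha)$, and $K,K'$ take values in $Z(P)$. Translation by $\tau$ replaces $R,R'$
by
$$\cosh(\mu\tau)R+\mu\sinh(\mu\tau)R'\quad\hbox{ and }\quad
\mu^{-1}\sinh(\mu\tau)R+\cosh(\mu\tau)R'\ ,$$
whose parts of weight $w$ are $K$ and $\tau K+K'$. Hence lemma \ref{lemK} applies to
$K$, and also to $K'$ if $K=0$. On the word $(12;e)$ they have degrees $w-1$ and $w$,
whereas $\nu$ has degree one. So $K=0$ unless $w=2$, and then $K'=0$ unless $w=1$. It
remains to treat these two cases. Write $p=s_{1e}$ and $q=s_{2e}$.

Let $w=1$. The elements $m_1$ on three letters have constant coefficients. Since $K=0$,
$$\kappa\,\nu=K'(12;e)=q\,m_1(12e)-p\,m_1(e12)$$
for some $\kappa\in k$, so $m_1(12e)=\kappa[[1,e],2]$. By relabelling,
$0=K(12;e)=2\kappa[[1,2],e]$. Hence $\kappa=0$ and $K'=0$.

Let $w=2$. We have $A_0(1e2)=\nu/pq$ and $A_0(12e)=-\nu/q(p+q)$. If $\kappa\nu$ is the
value of $K(12;e)$ for $\lambda=0$, its value in general is
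\begin{equation}\label{lambda}
\kappa\,\nu+{\lambda\over2}\big(p^2A_0(1e2)+(p+q)^2A_0(12e)\big)
=\Big(\kappa-{\lambda\over2}\Big)\nu\ .
\end{equation}
So $K=0$ exactly when $\lambda=2\kappa$. With this choice the induction continues
through all weights.
\end{proof}

\section{The associator of a hybrid theory}

\subsection{From theories to associators}
Let $A$ be a hybrid theory, and put $C_L=C\circ_1C$, $C_R=C\circ_2C$. By corollary
\ref{corcancel} there is a unique $\Phi=1+\cdots$ in $\widehat U\ft_3$ such that
\begin{equation}\label{defPhi}
C_R=\Phi\,C_L\ .
\end{equation}

\begin{prop}\label{propPhi}
The series $\Phi$ is an associator in $x=t_{12}$, $y=t_{23}$. It determines $A$.
\end{prop}
\begin{proof}
By proposition \ref{propcomp}, both sides of \eqref{pent} send $C_{((12)3)4}$ to
$C_{1(2(34))}$. They are equal by corollary \ref{corcancel}. On the word $123$ we have
$\Om_{ab}=s_{ab}$, so the abelianisation of $\Phi$ is $1$. In particular $\Phi$ has no
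linear terms.

Suppose that $\log\Phi$ is a Lie series in degrees $<w$, and let $\phi$ be its part of
degree $w\geq2$. By \eqref{pent} and the Campbell--Hausdorff formula, the coboundary
$$d\phi=\phi^{2,3,4}-\phi^{12,3,4}+\phi^{1,23,4}-\phi^{1,2,34}+\phi^{1,2,3}$$
lies in $\ft_4$. As a cosimplicial vector space, $U\ft_\bullet=\bigoplus_r
\Sym^r\ft_\bullet$. Since $\ft_0=\ft_1=0$, the Eilenberg--Zilber and K\"unneth theorems
give $H^j(\Sym^r\ft_\bullet)=0$ for $j<2r$. So the components of $\phi$ with $r\geq2$
are coboundaries, and $\phi$ is a Lie polynomial plus a multiple of $d(t_{12}^w)$. The
latter has non-zero abelianisation, so the multiple is zero. By induction, $\log\Phi$
lies in the commutator subalgebra of $\ft_3$, and is a Lie series in $x,y$.

Suppose that two theories give the same $\Phi$. On the shortest words where they
differ, the difference $D$ of their families $C$ has no poles, and satisfies
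\begin{equation}\label{fourPhi}
D\circ_2C+C\circ_2D=\Phi\,(D\circ_1C+C\circ_1D)\ .
\end{equation}
Its part of lowest weight satisfies \eqref{four}, which contradicts proposition
\ref{propfour}.
\end{proof}

\subsection{From associators to theories}
Let $\Phi=1+x\phi_1-y\phi_2$ be an associator. Let $\mathsf L,\mathsf R$ send
$x_1\otimes x_2\otimes x_3$ to $[[x_1,x_2],x_3]$ and $[x_1,[x_2,x_3]]$ respectively.
Mark any three letters $1,2,3$ of a word $\alpha$, in this order, and set
\begin{equation}\label{lift}
A(\alpha)=\mathsf L\big(\Om_{12}^{-1}C_L+\phi_1C_L\big)(\alpha)
+\mathsf R\big(\Om_{23}^{-1}C_R+\phi_2C_L\big)(\alpha)
\end{equation}
on $s_P=0$, where $\phi_i=\phi_i(\Om_{12},\Om_{23})$. The right-hand side involves $A$
only on shorter words, so this is a recursion starting from $A(12)=[1,2]$.

\begin{thm}\label{thmlift}
Formula \eqref{lift} does not depend on the three marked letters. It defines a hybrid
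theory which satisfies \eqref{defPhi}.
\end{thm}

The proof is in \S\ref{sectlift}. Together with proposition \ref{propPhi}, this gives
the bijection of theorem \ref{thmassoc}.

\begin{example}
Let $\Phi=1+c[x,y]+\cdots$. On three letters, \eqref{lift} reads
\begin{equation}\label{defF}
A(123)=F(s_{12},s_{23})\,A_0(123)\ ,\qquad F(p,q)=1+p\,\phi_1(p,q)=1+c\,pq+\cdots\ .
\end{equation}
The parts of weight two of $A(e12)$, $A(1e2)$ and $A(12e)$ all equal $c\,\nu$. So
$\kappa=3c$ in \eqref{lambda}, and $\lambda=6c$. This completes the proof of theorem
\ref{thmassoc}.
\end{example}

\section{Decomposition of theories of minimal rank}\label{sectdec}

\subsection{Residues of the KLT pairing}
Let $x_\beta$ be the coefficient of a word $\beta$ in $x$. Since $m_0$ is symmetric and
its rows span $Z(P)$, the formula $\langle x,A_0(\beta)\rangle=x_\beta$ defines a
bilinear form on $Z(P)$. As a form on the span of the rows of $m_0$, it does not depend
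on the choice of $\infty$.

\begin{lem}\label{lemKLT}
Let $x,y\in Z(P)$. Then $\langle x,y\rangle$ is regular wherever $x$ and $y$ are.
Suppose that they have at most simple poles along $s_I$, with residues $\sum x'\circ x''$
and $\sum y'\circ y''$, where $x',y'\in Z(P/I)$ and $x'',y''\in Z(I)$. Then
$\langle x,y\rangle$ has at most a simple pole there, with residue
$\sum\langle x',y'\rangle\langle x'',y''\rangle$.
\end{lem}
\begin{proof}
By lemma \ref{lembasis}, $\langle x,y\rangle=\sum y^\alpha x_{1\alpha2}$, where the
$y^\alpha$ are regular wherever $y$ is. This proves the first claim. Choose $1,2\in I$.
Then $I$ is not an interval of $1\alpha2$, so $x_{1\alpha2}$ is regular along $s_I$.
This settles the case where $y$ has no pole along $s_I$.

In general, choose words $\beta$ with $I$ as an interval, and functions $c_\beta$
without pole along $s_I$, such that $y-\sum c_\beta A_0(\beta)$ has no pole along
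$s_I$. This is possible by \eqref{fact} and lemma \ref{lembasis}. The residue of
$\langle x,y\rangle$ is that of $\sum c_\beta x_\beta$, which is
$\sum c_\beta\,x'_{\beta/I}\,x''_{\beta_I}$, as required.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmdec}]
Drinfeld \cite{Dr} showed that there is an associator over $\mathbb Q$ with
$\Phi(-x,-y)=\Phi(x,y)$ and non-zero coefficient of $xy$. Multiplying its part of
degree $2j$ by the $j$-th power of a constant gives, by theorem \ref{thmassoc}, a
hybrid theory with any parameter.

By lemma \ref{lemKLT}, $A\otimes A'$ is a theory. It has minimal rank because it factors
through $Z(P)$, and it inherits the monodromy relations of $A'$.

Conversely, let $m$ have minimal rank and second parameter $\lambda'$. The equation
$m=A\otimes A'$ forces
\begin{equation}\label{solveA}
A_w(\alpha)_\beta=m_w(\alpha|\beta)-\sum_{j<w}\langle A_j(\alpha),A'_{w-j}(\beta)\rangle\ .
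\end{equation}
The right-hand side is the part of weight $w$ of
$m(\alpha|\beta)-\sum_{j<w}\langle A_j(\alpha),A'(\beta)\rangle$. This vanishes in lower
weights and satisfies the monodromy relations in $\beta$. So $A_w(\alpha)$ is killed by
the $\varepsilon_i$ and $\partial_i$, and lies in $Z(P)$ by lemma \ref{lemZ}. Thus
\eqref{solveA} defines $A$.

Suppose that $A$ satisfies \eqref{fact} in weights $<w$. The residue of $m_w$ along a
common interval is the sum of the products
$\langle A_i,A'_l\rangle\langle A_{j},A'_{l'}\rangle$ with $i+j+l+l'=w$. By lemma
\ref{lemKLT}, the sum in \eqref{solveA} removes exactly those with $i+j<w$, and creates
no other poles. What remains is \eqref{fact} in weight $w$.
\end{proof}

\subsection{Four points}
\begin{proof}[Proof of corollary \ref{corfour}]
First take a hybrid theory, with $F$ as in \eqref{defF}. The singular vectors with
three marked letters and one free letter $i$ form a plane. Put
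$(p,q,r)=(s_{1i},s_{2i},s_{3i})$. We have
$$C_L(1i23)=C(1i2)\otimes3\ ,\qquad
C_L(12i3)=C(\bullet\,i\,3)\circ(1\otimes2)+C(12i)\otimes3\ ,$$
and $C(12i)$ is proportional to $C(1i2)$. The determinant of these two vectors is
therefore $F(p,q)F(p+q,r)$ times its non-zero value for $A_0$. For $C_R$ the factor is
$F(q,r)F(p,q+r)$. The two agree, because $\Phi$ is the exponential of a sum of
commutators and has determinant one.

So $\log F$ is a $2$-cocycle of the formal additive group. Differentiating at $r=0$
and integrating gives $F(p,q)=\Gamma(p)\Gamma(q)/\Gamma(p+q)$ with
$\Gamma\in1+p^2k[[p]]$. The relation $R'(12;e)=0$ says that
$\Gamma(p)\Gamma(-p)/E_\lambda(p)$ is unchanged by $p\mapsto p+q$, so it equals $1$.
Hence $\Gamma$ is $E_\lambda^{1/2}$ times the exponential of an odd series.

By theorem \ref{thmdec}, a general theory has $m(1234|1243)=-F(s,u)F'(s,t)/s$, where
$F,F'$ come from hybrid theories with parameters $\lambda,\lambda'$. This is the stated
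formula.
\end{proof}

\bigskip
\begin{center}\bf III. Proofs\end{center}

It remains to prove propositions \ref{propcomp} and \ref{propfour}, and theorems
\ref{thmcancel} and \ref{thmlift}. For both theorems the method is to mark one more
letter and to separate the poles which it produces.

\section{Structure of residues}

\subsection{Proof of proposition \ref{propcomp}}
By lemma \ref{lemsing}(1) and (4), the terms of \eqref{comp} are singular, the action
of $U\ft_H$ preserves (P1) and (P2), and the stated formula holds. Associativity is
clear, since an iterated composition is a sum over nested or disjoint intervals.

The two factors in a term of \eqref{comp} have no pole in common: those of
$Y(\alpha_J)$ involve only letters of $J$, and those of $X(\alpha/J)$ involve another
letter. So all poles are simple.

Let $J\subsetneq J'$ be two intervals in the sum. The term $J$ has a pole (P1) along
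$s_{J'}-s_J$, coming from $X$. The term $J'$ has a pole (P2) along $s_J-s_{J'}$, coming
from $Y$. Both residues equal
$$X(\alpha/J')\circ A(\alpha_{J'}/J)\circ Y(\alpha_J)\ ,$$
and the linear forms are opposite, so these poles cancel.

The other poles are those listed in (P1) and (P2) for $X\circ_aY$. If $I$ contains at
most one marked letter, the terms with a pole along $s_I$ are those with $I\subset J$ or
$I\cap J=\emptyset$. They correspond to the terms of $(X\circ_aY)(\alpha/I)$, which gives
(P1). If $I$ contains all marked letters, the terms with a pole along $s_I-s_P$ are
those with $J\subset I$, which gives (P2). \qed

\begin{rem}\label{remweights}
The same argument applies if each term $J$ is divided by $s_J$, or by $s_P-s_J$. These
scalars agree on the poles which cancel, and are compatible with (P1) and (P2). The
resulting sums have the residues (P1) and (P2), together with new simple poles along
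$s_J$, or $s_P-s_J$.
\end{rem}

\subsection{Counterterms}
Let $X\in\Po_d(H)$, and let $a$ be the last positioned letter of $H$. Consider words
with a free letter $z$ to the right of $a$. Mark $z$, put $H'=H\cup z$, and write
$X=\sum[X_p]_p$. Define two elements of $\Po_d(H')$ by
$$X^-=X\circ_aC\qquad\hbox{and}\qquad X^+=C\circ_1X\ .$$

\begin{lem}\label{lemcounter}
There are $Y_p\in\Po_{d-1}(H')$ such that
\begin{equation}\label{counter}
X_p=\delta_{pa}\,\Om_{az}^{-1}X^--\Om_{Hz}^{-1}X^++Y_p\ .
\end{equation}
They satisfy $X^+-X^-=\sum_p\Om_{pz}Y_p$.
\end{lem}
\begin{proof}
The $X_p$ have the residues (P1) and (P2) for $H'$, and two further kinds of poles.

The first comes from (P1) for an interval $J$ containing $a$ and $z$. It occurs only
in $X_a$, with residue $X(\alpha/J)\circ C(\alpha_J)$ along $s_J$.

The second comes from (P2) for an interval $J$ containing $H$ but not $z$. Substitution
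turns $[\ ]_\bullet$ into $\sum_p[\ ]_p$, so every $X_p$ has residue
$C(\alpha/J)\circ X(\alpha_J)$ along $s_J-s_P$.

By lemma \ref{lemsing}(2) and (4), $\Om_{az}$ acts on the term $J$ of $X^-$ by $s_J$,
and $\Om_{Hz}$ acts on the term $J$ of $X^+$ by $s_P-s_J$. By remark
\ref{remweights}, the first two terms of \eqref{counter} remove exactly these further
poles, and $Y_p$ is a polar family. The last claim is lemma \ref{lemsing}(3).
\end{proof}

We record how $u\in U\ft_H$ acts on such counterterms. For any $a\in H$, write
$u^{a\to az}-u=\sum t_{qz}u_q$. Now $u^{a\to az}$ commutes with $t_{az}$, and $u$
commutes with $\sum_pt_{pz}$. So lemma \ref{lemsing}(3) gives
\begin{equation}\label{action}
\begin{split}
u\,[\Om_{az}^{-1}v]_a&=[\Om_{az}^{-1}u^{a\to az}v]_a-\sum_q[u_qv]_q\ ,\\
u\sum_p[\Om_{Hz}^{-1}v]_p&=\sum_p[\Om_{Hz}^{-1}u\,v]_p\ .
\end{split}
\end{equation}

\subsection{Forgetting a letter}
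Let $X\in\Po_d(H)$ and let $a\in H$ be positioned. The residues (P1) with $a\in I$ have
at least two letters in the $a$-th factor, so these poles are absent from the
components retained by $\sigma_a$. No other denominator vanishes when the $s_{aj}$ are
set to zero. Hence $\sigma_aX(\alpha)$ is defined, and it is singular. If $|H|=2$, it
vanishes on words with a free letter, by lemma \ref{lemsing}(2).

If $|H|\geq3$, define
$$(\Sigma_aX)(\alpha)=\sum\sigma_aX(\widetilde\alpha)\ ,$$
summed over all insertions $\widetilde\alpha$ of $a$ in $\alpha$ which respect the
order of $H$. This lies in $\Po_d(H\backslash a)$. Indeed, the surviving denominators
remain pairwise distinct. The pole along $s_I$ comes from the insertions which keep $I$
an interval, and these are the insertions in $\alpha/I$. The pole along $s_I-s_P$ comes
from the insertions in $\alpha_I$.

By uniqueness in weight zero, $\Sigma_aC_H=C_{H\backslash a}$. By lemma
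\ref{lemsing}(5), $\Sigma_a(uC_H)=\bar u\,C_{H\backslash a}$, where $\bar u$ is obtained
by setting all $t_{ab}$ to zero.

\subsection{Proof of theorem \ref{thmcancel}}
The theorem holds for $d\leq0$. We use induction on $d>0$, and then on $|H|$.

Let $X\in\Po_d(H)$. By lemma \ref{lemcounter} and induction, $X^+-X^-$ lies in
$U\ft_{H'}\,C_{H'}$. Apply $\Sigma_a$. In $X^-$ only the term $J=\{a,z\}$ survives,
since $\sigma_aC$ vanishes on longer words. So $\Sigma_aX^-$ is the family $X$, with $a$
renamed $z$.

If $|H|=2$, then $\Sigma_aX^+=0$, because $\sigma_aX$ vanishes on words with a free
letter, and also on the remaining word since $d>0$. If $|H|\geq3$, then
$\Sigma_aX^+=C\circ_1\Sigma_aX$. This lies in
$U\ft_{H'\backslash a}\,C_{H'\backslash a}$ by induction on $|H|$. In both cases
$X\in U\ft_H\,C_H$, which proves surjectivity.

For $X=C_H$ the $Y_p$ have negative weight and vanish. By \eqref{action}, the family
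$X=uC_H$ therefore has $Y_q=-u_qC_{H'}$. Suppose that $X=0$. Then $u_q=0$ by induction
on $d$, so $u^{a\to az}=u$. Setting all $t_{ab}$ to zero in this equation, and renaming
$z$, gives $u=\bar u\in U\ft_{H\backslash a}$. If $|H|=2$ this means $u=0$. Otherwise
$0=\Sigma_aX=u\,C_{H\backslash a}$, and $u=0$ by induction on $|H|$. \qed

\section{The four-term equation}

\begin{proof}[Proof of proposition \ref{propfour}]
Let $p,q,r$ be the vectors $(s_{1j})$, $(s_{2j})$, $(s_{3j})$, indexed by $j\in N$.
Write the component of $D(\alpha_0\,1\,\alpha_1\,2\,\alpha_2)$ with all free letters in
the first factor as
$$G(\alpha_0,\alpha_1,\alpha_2;p,q)\ .$$
We view it as an element of $\Ass(N)$ acting on the letter $1$. It determines $D$ by
lemma \ref{lemsing}(6). It vanishes at $q=0$ by lemma \ref{lemsing}(5) and (2).

Evaluate \eqref{four} on $\alpha_0\,1\,\alpha_1\,2\,\alpha_2\,3\,\alpha_3$. In each
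term, the factor $D$ must contain all free letters. Take $\alpha_3=\emptyset$, and the
component with all free letters in the first factor:
\begin{equation}\label{Geq}
\chi_1\,G(\alpha_0,\alpha_2,\emptyset;p+q,r)+G(\alpha_0,\alpha_1,\alpha_2;p,q)
=\chi_2\,G(\alpha_0,\alpha_1,\emptyset;p,q+r)\ ,
\end{equation}
where $\chi_i$ is $1$ if $\alpha_i$ is empty and $0$ otherwise.

If $\alpha_1\neq\emptyset$, setting $r=-q$ shows that $D$ vanishes. If
$\alpha_1=\emptyset$ and $\alpha_2\neq\emptyset$, then \eqref{Geq} reduces us to the
previous case. Finally, for $\alpha\neq\emptyset$, evaluate \eqref{four} on
$1\,\alpha\,2\,3$. All terms are now known to vanish except $1\otimes D(\alpha\,2\,3)$,
so this vanishes too. Hence $D=0$ if $N$ contains a positioned letter.

If $N=\{e\}$ is floating, write $D=G\,[[1,e],2]+G'\,[1,[2,e]]$. We may assume that it is
homogeneous of degree $l$. Setting $p=0$ in \eqref{Geq} gives
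$G(p,q)=g\,((p+q)^l-p^l)$ for a constant $g$. Symmetrically,
$G'(p,q)=g'((p+q)^l-q^l)$. Singularity means $pG+qG'=0$. For $l\geq2$, the coefficients
of $p^lq$ and $pq^l$ give $lg+g'=g+lg'=0$, so $D=0$. For $l=1$ we obtain $D=g\,\nu$, and
for $l=0$ we have $D=0$.
\end{proof}

\section{Lifting an associator}\label{sectlift}

We prove theorem \ref{thmlift} by induction on $l\geq2$. The hypothesis is that $A$ is a
system on words with at most $l$ letters, that it satisfies \eqref{lift} for every
choice of three letters, and that \eqref{defPhi} holds on words with at most $l-2$ free
letters. This is clear for $l=2$. Assume it for $l-1$. Proposition \ref{propcomp} may be
used in this range, since its proof involves only shorter words.

\subsection{Residues}
Let $\alpha$ have $l$ letters, and write the right-hand side of \eqref{lift} as
$\mathsf L(U)+\mathsf R(V)$. The vectors $U,V$ are singular, and \eqref{defPhi} gives
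$\Om_{12}U=\Om_{23}V$. By the Jacobi identity, the corresponding element of
$M_{\{1,2\}}(P)$ is $[U]_1+[U+V]_2$. On $s_P=0$ we have
$$\Om_{13}U+\Om_{23}(U+V)=\Om_{23}V-\Om_{12}U=0\ .$$
By lemma \ref{lemsing}(3) and (2), this element is singular and killed by $\Om_{12}$. So
it lies in $Z(P)$.

Its residues are given by \eqref{fact}. If $I$ contains exactly two marked letters, the
residue is the term $J=I$ of $\Om_{12}^{-1}C_L$ or of $\Om_{23}^{-1}C_R$. For the other
intervals, use proposition \ref{propcomp}, remark \ref{remweights}, and \eqref{lift} for
shorter words. In particular, the results for two choices of marked letters differ by
an element without poles.

\subsection{Independence of the marked letters}
Fix a set $N$ of $l-2$ free letters, and $z\in N$. Define $C$ on the words with free
letters $N$ by applying \eqref{lift} to the two marked letters and $z$. We show that
\eqref{defPhi} then holds on words with free letters $N$.

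Let $H$ have two or three letters, and fix the gap of $H$ in which $z$ lies. On words
with marked letters $H\cup z$ and at most $l-3$ free letters, we have
$C_T=\Phi_TC_{T_0}$. Here $T_0$ is a fixed tree, and $\Phi_T$ is the product of
associators along a path from $T_0$ to $T$. By \eqref{pent} it is independent of the
path.

Let $G^-$ consist of the marked letter to the left of $z$, and $G^+$ of the one to its
right. If there is no such letter, take all of $H$ instead. Put
$\pi_G(g)=\sum_{p\in G}[\Om_{Gz}^{-1}g\,C_{T_0}]_p$. Say that a family $X$ has
\emph{boundary} $(g^-,g^+)$, where $g^\pm\in\widehat U\ft_{H\cup z}$, if
\begin{equation}\label{boundary}
X=\pi_{G^-}(g^-)-\pi_{G^+}(g^+)+\sum_p[y_pC_{T_0}]_p\ ,\qquad
g^+-g^-=\sum_pt_{pz}y_p\ .
\end{equation}
The boundary determines the $y_p$, and hence $X$. For a tree $T$ on $H$, let $T^\pm$ be
obtained by attaching $z$ to the edge whose set of leaves is $G^\pm$.

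\begin{lem}
The family $C_T$ has boundary $(\Phi_{T^-},\Phi_{T^+})$.
\end{lem}
\begin{proof}
Let $|H|=2$. Number the letters of $H\cup z$ as $1,2,3$, and take $T_0=(12)3$. According
as $z=1,2$ or $3$, the element $\mathsf L(U)+\mathsf R(V)$ is
$$-[U+V]_2-[V]_3\ ,\qquad[U]_1-[V]_3\ ,\qquad[U]_1+[U+V]_2\ .$$
To pass from $A$ to $C$ we subtract $s_P$ from the variable joining the two letters of
$H$. This does not affect $C_L$ or $C_R$. By lemma \ref{lemsing}(2) it replaces
$\Om_{23}$ by $-\Om_{Hz}$ in the first case, and $\Om_{12}$ by $-\Om_{Hz}$ in the third.
The series $\Phi$ is unchanged when a central element is added to one of its arguments.
In each case \eqref{boundary} now follows from $\Phi-1=x\phi_1-y\phi_2$.

Let $|H|=3$, so that $C_T$ is a composite of two copies of $C$. Split \eqref{comp}
according as $z$ lies in the inner or the outer factor, and apply the case $|H|=2$ to
that factor. Let $G$ be the marked pair of the inner factor. Substitution turns
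$[\ ]_\bullet$ into $\sum_{p\in G}[\ ]_p$, and $t_{\bullet z}$ into
$\sum_{p\in G}t_{pz}$. If only one kind of term occurs, we obtain \eqref{boundary} at
once. If both occur, each contains a term $\pi_G(\Phi_{T'})$, where $T'$ has $z$
attached to the internal edge of $T$. These have opposite signs and cancel, and the two
differences $g^+-g^-$ add up to $\Phi_{T^+}-\Phi_{T^-}$.
\end{proof}

Suppose that $X$ has boundary $(g^-,g^+)$ and $u\in\widehat U\ft_H$. By \eqref{action}
and lemma \ref{lemsing}(3), $uX$ has boundary $(u^-g^-,u^+g^+)$, where
$u^\pm=u^{a\to az}$ if $G^\pm=\{a\}$, and $u^\pm=u$ if $G^\pm=H$. Take $u=\Phi$, and
the trees $L=(12)3$, $R=1(23)$. The trees $L^\pm$ and $R^\pm$ are joined by an edge of
the pentagon, so $\Phi^\pm\Phi_{L^\pm}=\Phi_{R^\pm}$. Thus $\Phi C_L$ and $C_R$ have
the same boundary, which proves \eqref{defPhi}.

For two choices of $z$, the difference $D$ of the resulting families has no poles and
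satisfies \eqref{fourPhi}. It vanishes by proposition \ref{propfour}. So \eqref{lift} is
unchanged when one of the three letters is replaced, and hence is independent of all
three. This completes the induction.

\subsection{Cyclic symmetry}
To obtain a theory, we must show that the cyclic word $\tr(A(\alpha)\infty)$ does not
depend on which letter is called $\infty$. This is clear for $n=3$. In general, let $1$
be the first letter of $\alpha$, let $\alpha^*$ be the word obtained from the cyclic
ordering $\alpha\infty$ by removing $1$, and choose two further letters $2,3$. We
compare \eqref{lift} for $\alpha$, marked at $1,2,3$, with \eqref{lift} for $\alpha^*$,
marked at $2,3,\infty$. We work on the kinematic space, by induction on $n$.

Both $M_{\{1,2,3\}}(P)$ and $M_{\{2,3,\infty\}}(S\backslash1)$ are identified with the
coinvariants of $M_{\{1,2,3,\infty\}}(S)$ under the total action, by adjoining the
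missing letter as a tensor factor. The maps $\mathsf L,\mathsf R$ become
$\tr([x_1,x_2][x_3,x_\infty])$ and $\tr([x_2,x_3][x_\infty,x_1])$. They are exchanged on
passing from $\alpha$ to $\alpha^*$.

Both $C_L(\alpha)$ and $C_R(\alpha^*)$ are sums over the ways to cut the cyclic ordering
into an arc containing $1,2$ and an arc containing $3,\infty$. Each term glues the two
shorter amplitudes, expressed in the variables $s_{ij}$ with $i$ free. By induction they
agree, so $C_R(\alpha^*)=C_L(\alpha)$. Likewise $C_L(\alpha^*)=C_R(\alpha)$.

Next, $\Om_{3\infty}=\Om_{12}$ on singular vectors $v\in M_{\{1,2,3\}}(P)$. To see this,
let $\rho$ denote $\gamma_3$ followed by the action on the factors $1,2$. Using
\eqref{brdelta}, with coinvariance for the first formula and $\gamma v=0$ for the
second,
$$\Om_{3\infty}v=\big(s(P_3,\infty)+s_{P_3}-\rho\big)v\ ,\qquad
(\Om_{13}+\Om_{23})v=\big(s(P_3,P\backslash P_3)+s_{P_3}+\rho\big)v\ .$$
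Their sum vanishes on the kinematic space, and $\Om_{13}+\Om_{23}=-\Om_{12}$ there.

The two formulae therefore agree, provided that
$$\phi_1(y,x)\Phi(x,y)=\phi_2(x,y)\qquad\hbox{and}\qquad
\phi_2(y,x)\Phi(x,y)=\phi_1(x,y)\ .$$
Furusho \cite{Fu} showed that every associator in our sense satisfies
$\Phi(y,x)\Phi(x,y)=1$. This reads
$\Phi=1+x\,\phi_2(y,x)\Phi-y\,\phi_1(y,x)\Phi$, which gives both identities and proves
theorem \ref{thmlift}. \qed

\end{document}
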